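# A short proof of the Nest–Radulescu index theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nest and Radulescu showed that the Breuer index of a Toeplitz operator invariant under a Fuchsian group is given by the winding number of its symbol on the boundary of the quotient surface. We give an elementary proof that uses no commutator trace formula and no other index theorem. Its one estimate is that the Bergman kernel is bounded away from the diagonal. The proof works for every Fuchsian group and for every weight $t>1$, in place of $t>5$.

## 1. The theorem

Fix $t>1$. On the unit disc $\mathbb D$ consider the probability measure
$$d\nu=\tfrac{t-1}{\pi}(1-|z|^2)^{t-2}\,dA .$$
Let $P$ be the orthogonal projection of $L=L^2(\mathbb D,\nu)$ onto the subspace $\mathcal H_t$ of holomorphic functions. Its kernel is $K(z,w)=(1-z\bar w)^{-t}$ [HKZ, Ch. 1]. Since $|1-z\bar w|\ge|z-w|$,
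$$|K(z,w)|\le |z-w|^{-t}. \tag{1}$$
We identify a bounded function $f$ with the operator of multiplication by $f$, and put $T_f=PfP$.

Let $\Gamma$ be a discrete subgroup of $\operatorname{Aut}\mathbb D\cong PSL(2,\mathbb R)$. It acts projectively on $L$ by the unitaries
$$U_\gamma h=\big((\gamma^{-1})'\big)^{t/2}\,h\circ\gamma^{-1},$$
which commute with $P$. Let $\mathcal N$ be their commutant. Then $\mathcal A_t=P\mathcal NP$ is the commutant of $\Gamma$ on $\mathcal H_t$, and it contains $T_f$ whenever $f$ is $\Gamma$-invariant. Its trace $\tau$ and the Breuer index $\operatorname{ind}_\tau$ are recalled in §2.

Let $\Lambda$ be the limit set of $\Gamma$ and $\Omega=\partial\mathbb D\setminus\Lambda$. The group acts properly discontinuously on $\mathbb D\cup\Omega$ and freely on $\Omega$ (see [Be] for background). Put
$$M=\mathbb D/\Gamma,\qquad \partial M=\Omega/\Gamma,\qquad \overline M=(\mathbb D\cup\Omega)/\Gamma .$$
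We identify functions on the locally compact space $\overline M$ with invariant functions on $\mathbb D\cup\Omega$.

The one-manifold $\partial M$ inherits the counterclockwise orientation. An invertible element $u$ of $C_0(\partial M)+\mathbb C1$ has a winding number on each component, where a noncompact component is closed up by a point at infinity. Only finitely many of these numbers are nonzero. Their sum is denoted $\operatorname{wind}(u)$.

For a bounded continuous function $f$ on $\overline M$, let $f(\infty)$ be the set of limits of $f$ along sequences that leave every compact set. This is a compact subset of $\mathbb C$, and it is empty if $\overline M$ is compact. By boundedness of $f$,
$$Z\subset\mathbb C\text{ closed and }Z\cap f(\infty)=\emptyset\quad\Longrightarrow\quad f^{-1}(Z)\subset\overline M\text{ is compact.} \tag{2}$$

**Theorem.** *Let $\Gamma$ be any Fuchsian group and let $t>1$.*

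**(A)** *Let $f$ be a bounded continuous function on $\overline M$ such that $f|_{\partial M}$ is an invertible element of $C_0(\partial M)+\mathbb C1$. Suppose that $f(\infty)$ is at most countable and does not contain $0$. Then $T_f$ is Breuer–Fredholm in $\mathcal A_t$, and*
$$\operatorname{ind}_\tau T_f=-\operatorname{wind}(f|_{\partial M}).$$

**(B)** *Let $\mathcal T_\Gamma$ be the C\*-algebra generated by the $T_f$ with $f\in C_0(\overline M)$. Let $\mathcal K_\Gamma$ be the closed ideal generated by its $\tau$-trace-class elements. Then $T_f\mapsto f|_{\partial M}$ defines an exact sequence*
$$0\to\mathcal K_\Gamma\to\mathcal T_\Gamma\to C_0(\partial M)\to0,$$
*which does not split if $\partial M\neq\emptyset$.*

We use the convention "kernel minus cokernel", in which the classical operator $T_z$ has index $-1$. In [NR] it is assigned index $+1$, which accounts for the sign.

### Previous results

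Nest and Radulescu [NR, Theorem 4] proved (A) and (B) when $t>5$, $\Gamma$ has infinite conjugacy classes, and $\overline M$ is a compact bordered surface. In that case the condition on $f(\infty)$ is vacuous. Their abstract and Remark 1 also state versions with infinitely many boundary circles. We check in §6 that (A) contains the statement in their abstract.

Their proof establishes trace-class estimates for products of Toeplitz operators and transfers them to $\mathcal A_t$ by an operator-valued weight. It then computes $\tau([T_f,T_g])$ and extracts the index using Carey–Pincus principal functions.

Bunke [Bu], building on Guentner and Higson [GH], gave a second approach. He identifies the index with that of a Callias-type Dirac operator, passes to a closed manifold by a relative index theorem, and applies Atiyah's $L^2$-index theorem. For the disc he obtains the formula for convex cocompact groups and powers of the canonical bundle, that is, for even integers $t$. His method also works in higher dimensions. These are the two proofs I know of.

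### What is new

The main contribution is the proof. By homotopy, it suffices to treat a symbol that winds once inside a small boundary arc. For such a symbol, the equivariant operator is, modulo $\tau$-compact operators, *a direct sum over $\Gamma$ of copies of one ordinary Fredholm operator*. That operator has the index of $T_z$.

Beyond the standard facts above, we use only the formal properties of the trace and of Breuer's index. Even the classical Toeplitz index theorem is not assumed. The argument needs no smoothness, and it removes the restrictions on $t$ and $\Gamma$. It bypasses the commutator trace formula of [NR], which we do not reprove.

Several ingredients are borrowed. The slicing argument in Lemma 1 is Kasparov's (see [HR, Lemma 5.4.7]). Lifting operators of small support to a covering goes back to Atiyah [At]. Reduction to a generator by homotopy is the textbook method for Toeplitz operators on the circle. The deduction of injectivity in (B) from (A) follows [NR]. All of these steps are proved below.

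## 2. The trace and the index

Call a Borel set $F\subset\mathbb D$ *fundamental* if its translates partition $\mathbb D$ up to null sets. Write $\|\cdot\|_2$ for the Hilbert–Schmidt norm. If $F$ and $F'$ are fundamental and $A\in\mathcal N$, conjugation by the $U_\gamma$ gives
$$\|A\chi_F\|_2^2=\sum_\gamma\|\chi_{\gamma F'}A\chi_F\|_2^2=\sum_\gamma\|\chi_{F'}A\chi_{\gamma^{-1}F}\|_2^2=\|\chi_{F'}A\|_2^2 .$$
Hence $\tau(A)=\operatorname{Tr}(\chi_FA\chi_F)$, for $A\ge0$, is a trace and is independent of $F$. It is the usual faithful normal semifinite trace on $\mathcal N$ [At].

Let $\mathcal J\subset\mathcal N$ be the ideal of $\tau$-compact operators, that is, the norm-closed ideal generated by the projections of finite trace. An operator $A$ lies in $\mathcal J$ exactly when $\chi_{[\varepsilon,\infty)}(|A|)$ has finite trace for every $\varepsilon>0$. Since $\tau(A^*A)=\|\chi_FA\|_2^2$, it follows that
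$$A\in\mathcal N\text{ and }\chi_FA\text{ Hilbert–Schmidt}\quad\Longrightarrow\quad A\in\mathcal J. \tag{3}$$
We write $\equiv$ for equality modulo $\mathcal J$.

For bounded invariant $g$, the reproducing identity $\int|K(z,w)|^2d\nu(w)=K(z,z)$ gives
$$\tau(T_{|g|^2})=\|\chi_F\,gP\|_2^2=\frac{t-1}{\pi}\int_F|g|^2\frac{dA}{(1-|z|^2)^2}. \tag{4}$$
So $\tau$ is normalized as in [NR]. The integral is finite for $g\in C_c(M)$. By (3) and uniform approximation,
$$T_g\in\mathcal J\qquad\text{for all }g\in C_0(M). \tag{5}$$

An operator $A\in\mathcal N$ is *Breuer–Fredholm* if it is invertible modulo $\mathcal J$. Its index is
$$\operatorname{ind}_\tau A=\tau(\ker A)-\tau(\ker A^*),$$
where subspaces are identified with their projections. The index is finite, locally constant in norm, additive under products, and unchanged by perturbations from $\mathcal J$ ([Br]; see [PR, Appendix B] for general semifinite algebras).

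The same definitions apply in $\mathcal A_t$. An element $A\in\mathcal A_t$ is Breuer–Fredholm there exactly when $A+1-P$ is so in $\mathcal N$, and the indices agree. Thus the index of $T_{1+h}$ is that of $1+PhP$.

The trivial group is allowed throughout. For it, $\overline M=\overline{\mathbb D}$, the ideal $\mathcal J$ consists of the compact operators, and $\operatorname{ind}_\tau$ is the ordinary index $\operatorname{ind}$.

## 3. The Fredholm property

**Lemma 1.** *If $f$ is bounded and continuous on $\overline M$ and $f(\infty)$ is at most countable, then $[f,P]\in\mathcal J$.*

*Proof.* By taking real and imaginary parts, we may assume $f$ is real. For $a<b$, consider the invariant subsets $E=\{f\le a\}$ and $E'=\{f\ge b\}$ of $\mathbb D$. We first show that
$$\chi_EP\chi_{E'}\in\mathcal J. \tag{6}$$

Pick $m\in(a,b)\setminus f(\infty)$. By (2), the level set $f^{-1}(m)\subset\overline M$ is compact, so it is the image of a compact set $C\subset\mathbb D\cup\Omega$. Choose $\varepsilon>0$ such that $a<f<b$ at all points of $\mathbb D$ within Euclidean distance $\varepsilon$ of $C$.

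Let $(z,w)\in E\times E'$. The hyperbolic segment from $z$ to $w$ contains a point $p$ with $f(p)=m$. Move all three points by an element of $\Gamma$ so that $p\in C$. The segment is straight or is a circular arc shorter than a semicircle, so now $|z-w|\ge|z-p|\ge\varepsilon$. Thus, for the diagonal action of $\Gamma$,
$$E\times E'\subset\bigcup_\gamma\gamma W,\qquad W=\{(z,w)\in\mathbb D^2:|z-w|\ge\varepsilon\}.$$
The measure $d\lambda=|K(z,w)|^2d\nu(z)d\nu(w)$ is invariant under this action, because $P$ commutes with each $U_\gamma$. Therefore
$$
\begin{aligned}
\|\chi_F\chi_EP\chi_{E'}\|_2^2
&\le\sum_\gamma\lambda\big((F\times\mathbb D)\cap\gamma W\big)\\
&=\sum_\gamma\lambda\big((\gamma^{-1}F\times\mathbb D)\cap W\big)
=\lambda(W)\le\varepsilon^{-2t},
\end{aligned}
$$
where the last step is (1). By (3), this proves (6).

Now fix $\eta>0$ and let $\chi_j$ be the indicator of $\{j\eta\le f<(j+1)\eta\}$. Only finitely many $\chi_j$ are nonzero, and $g=\sum_j j\eta\chi_j$ satisfies $\|f-g\|_\infty\le\eta$. By (6) and its adjoint, $\chi_jP\chi_k\in\mathcal J$ whenever $|j-k|\ge2$. Hence
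$$[g,P]=\eta\sum_{j,k}(j-k)\chi_jP\chi_k\equiv\eta(Q-Q^*),\qquad Q=\sum_k\chi_{k+1}P\chi_k .$$
The $\chi_k$ are mutually orthogonal projections, so $\|Q\|\le1$. Thus $[f,P]$ is within $4\eta$ of $\mathcal J$. Let $\eta\to0$. ∎

For $f$ as in Lemma 1 we have $Pf\equiv PfP\equiv fP$. Consequently
$$T_fT_g\equiv T_{fg}\equiv T_gT_f\qquad\text{for every bounded invariant }g. \tag{7}$$

**Corollary 2.** *If, in addition, $0\notin f(\partial M)\cup f(\infty)$, then $T_f$ is Breuer–Fredholm.*

*Proof.* For small $\delta>0$ the set $\{|f|\le\delta\}$ is compact, by (2). After decreasing $\delta$, it also misses $\partial M$. Put $g=\bar f/\max(|f|^2,\delta^2)$. Then $fg-1\in C_c(M)$, so (5) and (7) give $T_fT_g\equiv P\equiv T_gT_f$. ∎

## 4. One index computation

Fix $\xi\in\Omega$. For all sufficiently small $r>0$, the set
$$V=\{z\in\overline{\mathbb D}:|z-\xi|<2r\}$$
lies in $\mathbb D\cup\Omega$ and is disjoint from $\gamma V$ for every $\gamma\neq1$. Choose $\varphi\in C(\overline{\mathbb D})$, vanishing for $|z-\xi|\ge r$, such that $1+\varphi$ has no zero on $\partial\mathbb D$ and has winding number $1$ there. Put
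$$\Phi=\sum_{\gamma\in\Gamma}\varphi\circ\gamma\in C_c(\overline M).$$
Then $1+\Phi$ winds once on the component of $\partial M$ containing the image of $\xi$, and equals $1$ on the other components.

**Lemma 3.** $\operatorname{ind}_\tau T_{1+\Phi}=\operatorname{ind}T_{1+\varphi}=-1$.

*Proof.* Apply §3 both to $\Gamma$ and to the trivial group. It shows that both indices are defined, and that
$$\operatorname{ind}_\tau T_{1+\Phi}=\operatorname{ind}_\tau(1+\Phi P),\qquad \operatorname{ind}T_{1+\varphi}=\operatorname{ind}(1+\varphi P).$$

Replacing $F$ by $(V\cap\mathbb D)\cup(F\setminus\Gamma V)$, we may assume that $F\supset V\cap\mathbb D$. Put $e=\chi_F$, so that $e\Phi=\varphi=e\varphi$. Define
$$B=e+\varphi Pe,\qquad \widetilde B=\sum_\gamma U_\gamma BU_\gamma^*,\qquad R=\varphi P(1-e).$$
The operator $B$ acts on $eL=L^2(F,\nu)$. The operator $\widetilde B\in\mathcal N$ is the direct sum of its copies on the spaces $L^2(\gamma F,\nu)$.

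The kernel of $R$ vanishes unless $|z-w|\ge r$. By (1) it is bounded, so $R$ is Hilbert–Schmidt. This one operator controls both of the comparisons we need:
$$(1+\varphi P)-(B+1-e)=R,\qquad e\big(1+\Phi P-\widetilde B\big)=R .$$
By the first identity, $B$ is Fredholm on $eL$ and has the index of $1+\varphi P$. By the second identity and (3), $1+\Phi P\equiv\widetilde B$.

The projection onto $\ker\widetilde B$ is block diagonal, and its block on $eL$ is the projection onto $\ker B\subset eL$. So $\tau(\ker\widetilde B)=\dim\ker B$, and likewise for the adjoints. Hence
$$\operatorname{ind}_\tau(1+\Phi P)=\operatorname{ind}_\tau\widetilde B=\operatorname{ind}B=\operatorname{ind}(1+\varphi P).$$

Finally, on $\partial\mathbb D$ we can write $1+\varphi=z\exp h$ with $h\in C(\overline{\mathbb D})$. For the trivial group, (5) and the Fredholm path $T_{z\exp(sh)}$, $0\le s\le 1$, give $\operatorname{ind}T_{1+\varphi}=\operatorname{ind}T_z$. Multiplication by $z$ is injective on $\mathcal H_t$, and its range consists of the functions vanishing at $0$. Its index is therefore $-1$. ∎

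## 5. Proof of the theorem

**Part (A) for $f\in1+C_0(\overline M)$.** This is all of (A) when $\overline M$ is compact.

Let $G$ be the group of nowhere vanishing functions in $1+C_0(\partial M)$. By Tietze's theorem, each $u\in G$ has an extension $f\in1+C_0(\overline M)$. Put $I(u)=\operatorname{ind}_\tau T_f$. By Corollary 2, (5) and (7), this is a well-defined homomorphism $G\to\mathbb R$. For $h\in C_0(\partial M)$, extending $h$ and using the path $\exp(sh)$ shows that $I(\exp h)=0$.

For each component $Y$ of $\partial M$, Lemma 3 provides $u_Y\in G$ that winds once on $Y$, equals $1$ elsewhere, and has $I(u_Y)=-1$. Let $u\in G$ have winding numbers $n_Y$. Then $v=u\prod_Yu_Y^{-n_Y}$ has winding number zero on every component.

It follows that $v=\exp h$ with $h\in C_0(\partial M)$. Indeed, on all but finitely many components $|v-1|<1$, and there we take the principal logarithm. On each remaining component we take a continuous logarithm, chosen to vanish at both ends if the component is a line. Hence
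$$I(u)=\sum_Y n_YI(u_Y)=-\operatorname{wind}(u).$$

**Part (A) in general.** Since $f(\infty)$ is at most countable and omits $0$, it misses some closed ray from $0$. Multiplying $f$ by a nonzero constant, we may assume that this ray is $(-\infty,0]$. By (2), there is $\psi\in C_c(\overline M)$ with $0\le\psi\le1$ and $\psi=1$ on $f^{-1}((-\infty,0])$. Put
$$f_s=f+s(1-\psi)(1-f),\qquad 0\le s\le1 .$$
The set $\mathbb C\setminus(-\infty,0]$ is star-shaped about $1$. So $f_s$ has the same zeros as $f$, and $f_s(\infty)=(1-s)f(\infty)+s$ omits $0$. Thus every $f_s$ satisfies the hypotheses of (A).

By Corollary 2, $T_{f_s}$ is a norm-continuous path of Breuer–Fredholm operators. The index and the winding number are both constant along it. The endpoint $f_1=1+\psi(f-1)$ lies in $1+C_c(\overline M)$, so the first case applies.

**Part (B).** First, $\mathcal K_\Gamma=\mathcal T_\Gamma\cap\mathcal J$. Trace-class elements lie in $\mathcal J$. Conversely, a positive $A\in\mathcal T_\Gamma\cap\mathcal J$ is the norm limit of the operators $(A-\varepsilon)_+\in\mathcal T_\Gamma$, which have finite trace.

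By Tietze's theorem, (5) and (7), the formula $q(f|_{\partial M})=T_f+\mathcal K_\Gamma$ therefore defines a \*-homomorphism
$$q:C_0(\partial M)\to\mathcal T_\Gamma/\mathcal K_\Gamma .$$
Its range is closed and contains the generators, so $q$ is onto.

If $\ker q\ne0$, this closed ideal contains every function compactly supported in some open arc of $\partial M$. It then contains $\Phi|_{\partial M}$ for a suitable $\Phi$ as in §4. This gives $T_{1+\Phi}\equiv P$, contradicting Lemma 3. So $q$ is an isomorphism and the sequence is exact.

Finally, suppose $\partial M\neq\emptyset$ and $\sigma:C_0(\partial M)\to\mathcal T_\Gamma$ is a homomorphic section. Take $\Phi$ as in §4 and put $u=(1+\Phi)|_{\partial M}$. Then $P+\sigma(u-1)$ is invertible in $\mathcal A_t$, with inverse $P+\sigma(u^{-1}-1)$. It is also congruent to $T_{1+\Phi}$, again contradicting Lemma 3. ∎

## 6. The formulation with a fundamental domain

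The abstract of [NR] states its hypotheses on the closure $\overline F\subset\overline{\mathbb D}$ of a fundamental domain, and in that paper $\partial M$ is a possibly infinite union of circles. We check that these hypotheses imply those of (A). As usual, $F$ is taken to be a convex, locally finite fundamental polygon, such as a Dirichlet polygon. The hypotheses are:

- $f$ is continuous and invariant on $\mathbb D$, and $f|_F$ extends continuously to $\overline F$.
- The extension has no zero on $\overline F\cap\partial\mathbb D$.
- There is $c\ne0$ such that, for each $\varepsilon>0$, we have $|f-c|<\varepsilon$ on all but finitely many components of $\overline F\cap\partial\mathbb D$.

*Extension to $\overline M$.* Hyperbolic segments whose endpoints are at Euclidean distance at least $\varepsilon$ all meet a fixed compact subset of $\mathbb D$. By convexity and local finiteness, only finitely many translates of $F$ have Euclidean diameter greater than $\varepsilon$. Hence each $\xi\in\Omega$ has a neighbourhood meeting only finitely many translates. In particular, the translates of $\overline F$ cover $\mathbb D\cup\Omega$.

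The cluster set of the bounded function $f$ at $\xi$ is therefore finite. It is also connected, since small discs about $\xi$ meet $\mathbb D$ in connected sets. So it is a single point, and $f$ extends continuously to $\overline M$.

*Values at infinity.* Lifting a sequence in $\overline M$ to $\overline F$ shows that $f(\infty)\subset f(\overline F\cap\Lambda)$. Thus $0\notin f(\infty)$. By convexity, an arc in $\overline F\cap\partial\mathbb D$ bounds a half-plane in $F$, so its interior lies in $\Omega$. Each component of $\overline F\cap\partial\mathbb D$ therefore contains at most two points of $\Lambda$. Since $f=c$ on all but countably many components, $f(\infty)$ is at most countable.

*Boundary values.* Each component of $\overline F\cap\partial\mathbb D$ meets $\Omega$ in a connected set, possibly empty, which maps into a single circle of $\partial M$. So $|f-c|<\varepsilon$ on all but finitely many circles. As $f$ has no zero on $\partial M$, its restriction is an invertible element of $C_0(\partial M)+\mathbb C1$.

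Thus (A) applies.

**Remark.** By (3) and (4), a bounded change of $f$ on a subset of $M$ of finite hyperbolic area changes $T_f$ by an element of $\mathcal J$. The conclusion of (A) therefore survives any bounded measurable change of the symbol in finitely many cusps.
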